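\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inte}{\mathrm{int}}

\begin{document}

\title{An elementary example of generically wild homoclinic classes with index deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shinohara showed that every closed four-manifold carries, locally $C^1$-generically, a homoclinic class that has no dominated splitting and whose periodic points have indices two and three only. We give a short proof based on a H\'enon-like map. It needs neither the stabilization of heterodimensional cycles nor a connecting lemma, and it applies to every Kupka--Smale diffeomorphism in a $C^1$-open set.
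\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{General notations}
Let $M$ be a closed smooth four-dimensional manifold. We identify an open ball of $M$ with $\R^4$ once and for all. The symbol $|\cdot|$ stands for the maximum norm of $\R^n$, and Lipschitz constants refer to this norm. We write $\cB(X,d)=\{Y\in\R^4 : |Y-X|\le d\}$. A \emph{path} is a continuous map defined on a compact interval, and a \emph{subpath} is its restriction to a compact subinterval.

\subsubsection{Homoclinic classes}
The \emph{index} of a hyperbolic periodic point is the dimension of its unstable manifold. For a hyperbolic fixed point $P$ of $g\in\Diff^1(M)$, the \emph{homoclinic class} $H(P,g)$ is the closure of the set of points where $W^s(P)$ and $W^u(P)$ meet transversally. It is compact and invariant. The indices of its hyperbolic periodic points form the \emph{index set} $\ind(H(P,g))$. We keep the letter $P$ for the continuations of $P$.

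A diffeomorphism is \emph{Kupka--Smale} if its periodic points are hyperbolic and their stable and unstable manifolds meet only transversally. By the Kupka--Smale theorem \cite[Chapter 3]{PM}, these diffeomorphisms are residual in $\Diff^k(M)$ for every integer $k\ge1$.

\subsubsection{Dominated splittings}
A \emph{dominated splitting} over a $g$-invariant set $\Sigma$ is a decomposition $TM|_\Sigma=E_1\oplus E_2$ into non-zero invariant subbundles such that, for some $l\geq 1$ and all $X\in\Sigma$,
\[
\|dg^l(X)|_{E_1}\|\,\|dg^{-l}(g^l(X))|_{E_2}\|<1/2 .
\]
For a fixed point $X$, let $\lambda_1(X),\dots,\lambda_4(X)$ be the eigenvalues of $dg(X)$, listed by non-decreasing modulus. If $X\in\Sigma$, the inequality above makes every eigenvalue on $E_1$ smaller in modulus than every eigenvalue on $E_2$. Hence
\begin{equation}\label{gap}
|\lambda_j(X)|<|\lambda_{j+1}(X)| \qquad\text{for } j=\dim E_1 .
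\end{equation}
A homoclinic class is \emph{wild} if its continuation has no dominated splitting throughout a $C^1$-neighborhood. It is \emph{generically wild} if this holds on a residual subset of a neighborhood.

\subsection{Background}
Lack of domination is a source of rich dynamics. For $C^1$-generic diffeomorphisms it produces infinitely many sinks or sources \cite{BDP}, and under conditions on the Jacobian it leads to universal dynamics \cite{BD02}. In dimension three, again under a condition on the Jacobian, Shinohara \cite{S3} proved that generic wild classes contain saddles of both indices. He then found that an index can be missing in dimension four.

\begin{thm}[Shinohara \cite{S}]\label{main}
On any closed smooth four-dimensional manifold $M$ one can find a diffeomorphism $f$ with a hyperbolic fixed point $P$, a $C^1$-neighborhood $\mathcal U$ of $f$ and a residual set $\mathcal R\subset\mathcal U$ with the following property. If $g\in\mathcal R$, then $H(P,g)$ has no dominated splitting and $\ind(H(P,g))=\{2,3\}$.
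\end{thm}

The proof in \cite{S} assembles, from a series of auxiliary diffeomorphisms, a heterodimensional cycle between two saddles $P$ and $Q$. Two deep perturbation results then place $Q$ in the class of $P$. One is the stabilization of heterodimensional cycles (see \cite{BDK}). The other is the theorem of Bonatti and Crovisier \cite{BC} that, generically, a chain recurrence class with a periodic point is a homoclinic class.

In this article we prove Theorem~\ref{main} without either result. Apart from the local theory of hyperbolic fixed points, we quote only the Kupka--Smale theorem. In fact $\mathcal R$ will be the set of all Kupka--Smale diffeomorphisms in $\mathcal U$, so the conclusion also holds $C^k$-generically in $\mathcal U$ for every integer $k\ge 1$.

Here is the idea. The inverse of our example is given on a cube by
\[
(u,v)\longmapsto(\phi(u)-\varepsilon v,\ \varepsilon u),\qquad u,v\in\R^2 .
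\]
This formula defines a diffeomorphism for \emph{every} smooth planar map $\phi$. For small $\varepsilon$ it is close to a map of rank at most two, so it contracts three-dimensional volume, and this removes one index. It also supplies the non-real eigenvalues that prevent domination. Since $\phi$ need not be invertible, we can let the stable set of its saddle surround its source. Homoclinic points near the source are then found by the intermediate value theorem.

Several ingredients are borrowed. The choice of eigenvalues and the volume argument come from \cite{S}, and the use of non-real eigenvalues against domination goes back to Bonatti and D\'iaz \cite{BD99}. Two branches of $\phi$ form a blender \cite{BD96}, in the planar form of \cite{B} and \cite[Section 4]{BCP}; we prove the little that we need about it. Berger \cite{B} also lifts surface maps to diffeomorphisms, by a solenoid construction, and saddle--source cycles of surface maps are studied in \cite{BCP2}. The formula above is a vector version of H\'enon's map \cite{H}. Our paths crossing cubes are a simple case of covering relations, which are applied to blenders in \cite{CKOZ}. We do not address the question, raised in \cite{S}, of whether generically wild classes are wild.

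Section~\ref{suff} reduces the theorem to five conditions. Section~\ref{constr} constructs an open set of diffeomorphisms satisfying them.

\section{Sufficient condition for the theorem}\label{suff}

It is more convenient to work with attracting regions. We therefore aim at the index set $\{1,2\}$ and reverse time at the end.

\begin{prop}\label{criterion}
Let $g\in\Diff^1(M)$ be Kupka--Smale and satisfy the following conditions.
\begin{enumerate}
\item[$(W1)$] There is a compact set $B\subset\R^4$ such that $g(B)\subset\inte(B)$ and $\|\Lambda^3(dg)\|<1$ on $B$, for the Euclidean metric.
\item[$(W2)$] There are hyperbolic fixed points $P,Q\in B$, of indices $1$ and $2$ respectively, with
\[
|\lambda_1(Q)|=|\lambda_2(Q)|,\qquad |\lambda_2(P)|=|\lambda_3(P)|,\qquad |\lambda_3(Q)|=|\lambda_4(Q)| .
\]
\item[$(W3)$] There is a compact neighborhood $N$ of $Q$ such that every forward orbit contained in $N$ converges to $Q$.
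\item[$(W4)$] The point $Q$ lies in the closure of $W^u(P)$.
\item[$(W5)$] There is a neighborhood $V\subset \inte(N)$ of $Q$ such that every path in $W^u(P)\cap N$ from $V$ to $\partial N$ meets $W^s(P)$.
\end{enumerate}
Then $H(P,g)$ has no dominated splitting and $\ind(H(P,g))=\{1,2\}$.
\end{prop}

\begin{proof}
We first show that $Q\in H(P,g)$. Fix $n\ge1$. By $(W4)$ there is $X\in W^u(P)$ such that $X,g(X),\dots,g^n(X)\in V$. By $(W3)$ we have $P\notin N$. Take a path $\gamma$ in $W^u(P)$ from $X$ to $P$, and stop it at the first moment when one of the paths $\gamma,g\gamma,\dots,g^n\gamma$ reaches $\partial N$. These $n+1$ paths now lie in $N$, and by $(W5)$ one of them meets $W^s(P)$. Thus $\gamma$ contains a point $Y_n\in W^s(P)\cap W^u(P)$ with $g^k(Y_n)\in N$ for $0\le k\le n$. As $g$ is Kupka--Smale, $Y_n\in H(P,g)$. An accumulation point of $(Y_n)$ belongs to $H(P,g)$ and has its whole forward orbit in $N$. This orbit converges to $Q$ by $(W3)$, so $Q\in H(P,g)$.

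The class therefore has points of indices $1$ and $2$. It has no dominated splitting, since $(W2)$ contradicts \eqref{gap} for each of $j=1,2,3$.

It remains to exclude the other indices. The class contains no sink, because the basin of a sink is open and misses $W^s(P)$. By $(W1)$ we have $W^u(P)\subset B$, hence $H(P,g)\subset B$. At a point of period $n$ in $B$ we have $\|\Lambda^3(dg^n)\|<1$, so any three eigenvalues of $dg^n$ have a product of modulus less than one. The index of such a point is at most $2$.
\end{proof}

The next proposition is proved in Section~\ref{constr}.

\begin{prop}\label{open}
There is a non-empty open set $\mathcal V\subset\Diff^1(M)$ all of whose elements satisfy $(W1)$--$(W5)$, with $P$ depending continuously on $g\in\mathcal V$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal U=\{g^{-1}:g\in\mathcal V\}$, which is open. Choose any $f\in\mathcal U$, and let $\mathcal R$ be the residual set of Kupka--Smale elements of $\mathcal U$. Inversion preserves the Kupka--Smale property, the homoclinic class of $P$ and the absence of dominated splittings, and it turns index $j$ into index $4-j$. So Proposition~\ref{criterion} gives the conclusion.
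\end{proof}

\section{Construction of the diffeomorphism}\label{constr}

\subsection{Notations and sketch of the proof}
We write points of $\R^4$ as $(u,v)$ with $u=(x,y)\in\R^2$ and $v\in\R^2$, and put $r=\sqrt{x^2+y^2}$. Let $c_0=(0,0)$ and $c_\pm=(\pm20,0)$. Define invertible affine maps of the plane by
\[
A_0(x,y)=(-50y,\,50x),\qquad A_\pm(x,y)=\Big(50(x\mp20),\ \frac{3y\pm2}{4}\Big).
\]
Fix a smooth compactly supported map $\phi=(\phi_1,\phi_2):\R^2\to\R^2$ such that
\[
\phi(u)=
\begin{cases}
A_0(u) & \text{if } |u|\le1,\\
(50(r-10),\,0) & \text{if } 5\le r\le15,\\
A_\pm(u) & \text{if } |u-c_\pm|\le3 .
\end{cases}
\]
Such a map exists because the four compact regions are disjoint.

The first region contains a source, which will give $Q$. The annulus around it is collapsed onto the $x$-axis. It contains a saddle, which will give $P$, and the stable set of this saddle contains a circle around the source. This is the reason for $(W5)$. The branches $A_\pm$ contract the $y$-direction but have overlapping images. This is the reason for $(W4)$.

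We also set $\delta=1/100$, $F(u,v)=(\phi(u),0)$, $C=(10,0,0,0)$ and
\begin{gather*}
B=\cB(0,\,25+\max|\phi|),\qquad K=[-25,25]\times[-1,1]^3,\\
N_j=\cB((c_j,0),1)\quad (j=0,+,-),\qquad N=N_0 .
\end{gather*}
Note that $N_j\subset K\subset B$.

\subsection{Construction of $\mathcal V$}

\begin{lem}\label{henon}
There is a non-empty open set $\mathcal V\subset\Diff^1(M)$ such that every $g\in\mathcal V$ satisfies $(W1)$ and $(W2)$ with the cube $B$, the point $P$ depends continuously on $g$, and
\begin{enumerate}
\item[(a)] $|P-C|<1/2$ and $Q\in\inte(N)$;
\item[(b)] on $B$, the map $g-F$ is bounded by $\delta$ and is $\delta$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
For $\varepsilon>0$, the map
\[
G(u,v)=(\phi(u)-\varepsilon v,\ \varepsilon u)
\]
is a diffeomorphism of $\R^4$: its second component determines $u$, and then its first determines $v$. As $\varepsilon\to0$, it tends to $F$ in the $C^1$-topology on $B$. We have $F(B)\subset\inte(B)$, and $\Lambda^3(dF)=0$ because $dF$ has rank at most two. So for small $\varepsilon$, all maps that are $C^1$-close to $G$ on $B$ satisfy $(W1)$ and (b).

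The fixed points of $G$ are the points $(u,\varepsilon u)$ with $\phi(u)=(1+\varepsilon^2)u$. Let $Q=0$, and let $P$ correspond to $u=(500/(49-\varepsilon^2),0)$. Then (a) holds for small $\varepsilon$. The characteristic polynomial of $dG$ is $\det((t^2+\varepsilon^2)\mathrm{Id}-t\,d\phi)$. So each eigenvalue $a$ of $d\phi$ contributes the two roots of $t^2-at+\varepsilon^2$. At $P$ we have $a=50$ and $a=0$, and at $Q$ we have $a=\pm50i$. The eigenvalues of $dG$ are therefore
\[
\varepsilon^2/\mu,\ \ \pm i\varepsilon,\ \ \mu\quad\text{at }P,
\qquad\qquad
\pm i\varepsilon^2/\nu,\ \ \pm i\nu\quad\text{at }Q,
\]
where $\mu$ and $\nu$ are real and tend to $50$ as $\varepsilon\to0$. This gives $(W2)$. The condition persists for the continuations of $P$ and $Q$, since a non-real conjugate pair remains such a pair under perturbation. Fix a small $\varepsilon$.

Finally we transfer $G$ to $M$. Replacing $\phi$ by $s\phi$, $0\le s\le1$, joins $G$ through diffeomorphisms to a linear map of determinant $\varepsilon^4>0$. Hence $G$ is smoothly isotopic to the identity. Cut off the time-dependent vector field of the isotopy outside a neighborhood of the compact set swept out by $B$. Its time-one map is compactly supported and equals $G$ near $B$. Extend it to $M$ by the identity, and let $\mathcal V$ be a small open $C^1$-neighborhood of the result.
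\end{proof}

From now on we fix $g\in\mathcal V$. We must verify $(W3)$--$(W5)$.

\subsection{Horizontal paths and vertical discs}

A path \emph{crosses} $\cB(X,d)$ if one of its subpaths lies in this cube and joins the left face $x=x(X)-d$ to the right face $x=x(X)+d$. For this it suffices that the first coordinate takes both values $x(X)\pm d$ while the other three stay within $d$ of those of $X$.

\begin{lem}\label{cross}
\begin{enumerate}
\item[(i)] If a path $\gamma$ in $B$ meets both $\{r\le9\}$ and $\{r\ge11\}$, then $g\gamma$ crosses $\cB(X,2)$ for every $X\in K$.
\item[(ii)] Let $X\in N_+\cup N_-\cup\{P\}$, $0<d\le2$ and $4d/5\le d'\le2d$. If $\gamma$ crosses $\cB(X,d)$, then $g\gamma$ crosses $\cB(g(X),d')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a subpath in $\{9\le r\le11\}$ that joins $r=9$ to $r=11$. By (b), the first coordinate of its image runs from below $-49$ to above $49$, and the other three have modulus at most $\delta$.

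(ii) The cube $\cB(X,d)$ lies over the square of radius $3$ centered at $c_+$, $c_-$ or $(10,0)$. On each of these squares $\phi_2$ is $3/4$-Lipschitz and
\[
\partial_x\phi_1-|\partial_y\phi_1|\ge20 .
\]
For the last square, this holds because $(x-|y|)/r\ge(x-|y|)/(x+|y|)\ge2/5$ when $x\ge7$ and $|y|\le3$. Let $Y\in\cB(X,d)$. By (b), the last three coordinates of $g(Y)-g(X)$ have modulus at most $(3/4+\delta)d\le d'$. By (b) and the mean value theorem, its first coordinate is at most $-19d$ if $Y$ is on the left face, and at least $19d$ if $Y$ is on the right face.
\end{proof}

\begin{lem}\label{manifolds}
\begin{enumerate}
\item[(i)] Every path that crosses $\cB(P,2)$ meets $W^s(P)$.
\item[(ii)] For every $X\in K$, some path in $W^u(P)$ crosses $\cB(X,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma~\ref{cross}(ii) gives nested subpaths $\gamma_0,\gamma_1,\dots$ such that $g^n\gamma_n$ lies in and crosses $\cB(P,2(4/5)^n)$. Their parameter intervals have a common point, which gives a point of $W^s(P)$.

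(ii) Let $w$ be an unstable eigenvector at $P$. The last three components of $F$ vanish near $P$, so those of $dg(P)w$ have modulus at most $\delta|w|$. The eigenvalue has modulus greater than one, so the same bound holds for the last three components of $w$. As $W^u(P)$ is a $C^1$ curve tangent to $w$, it contains a path crossing $\cB(P,2^{-k})$ for large $k$. Applying Lemma~\ref{cross}(ii) repeatedly with $d'=2d$, we get a path in $W^u(P)$ that crosses $\cB(P,2)$. By (a), we have $r\le(8.5^2+2.5^2)^{1/2}<9$ on the left face of this cube, and $r>11$ on the right face. Now apply Lemma~\ref{cross}(i).
\end{proof}

A \emph{vertical disc} is a set $\{(h(v),v):|v|\le1\}$, where $h:[-1,1]^2\to\R^2$ is $1$-Lipschitz.

\begin{lem}\label{discs}
Let $D\subset K$ be a vertical disc. Then $g^{-1}(D)$ contains a vertical disc lying in $N_0$, and another lying in $N_+$ or in $N_-$.
\end{lem}

\begin{proof}
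Let $D$ be the graph of $h$ and write $h(0)=(x,y)$, so that $|x|\le25$ and $|y|\le1$. Let $j$ be either $0$ or a sign $\pm$ such that $\pm y\ge0$. From
\[
A_0^{-1}(x,y)=\Big(\frac{y}{50},\,-\frac{x}{50}\Big),\qquad
A_\pm^{-1}(x,y)=c_\pm+\Big(\frac{x}{50},\,\frac{4y\mp2}{3}\Big)
\]
we see that $A_j^{-1}$ is $2$-Lipschitz and that $|A_j^{-1}(h(0))-c_j|\le2/3$.

Write $g-F=(\alpha,\beta)$. A point $(u,v)\in N_j$ is mapped into $D$ exactly when
\[
u=T(u,v),\qquad\text{where } T=A_j^{-1}\circ(h\circ\beta-\alpha).
\]
By (b), the map $T$ is $4\delta$-Lipschitz on $N_j$, and $|T-c_j|\le2/3+4\delta<1$. So for each $|v|\le1$, the map $T(\cdot,v)$ is a contraction of the square $|u-c_j|\le1$ into itself. Its fixed point depends on $v$ with Lipschitz constant at most $4\delta/(1-4\delta)<1$. The graph of this function of $v$ is the required disc.
\end{proof}

\subsection{Proof of Proposition~\ref{open}}

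\begin{proof}[Proof of Proposition~\ref{open}]
Lemma~\ref{henon} gives $(W1)$ and $(W2)$. We check the other conditions for the cube $N=[-1,1]^4$.

\smallskip
$(W3)$ Suppose that $g^n(X)\in N$ for all $n\ge0$. Write $g^n(X)-Q=(u_n,v_n)$ and $m_n=|(u_n,v_n)|\le2$. On $N$ the map $F$ is linear, and $|A_0u|=50|u|$. So (b) gives
\[
50|u_n|\le m_{n+1}+\delta m_n,\qquad |v_{n+1}|\le\delta m_n .
\]
Hence $m=\limsup m_n$ satisfies $m\le\max\{(1+\delta)/50,\,\delta\}\,m$, and $m=0$.

\smallskip
$(W4)$ Fix $n\ge1$ and let $D_n=\{(0,v):|v|\le1\}\subset N$. Applying Lemma~\ref{discs} $2n$ times, we obtain vertical discs $D_{n-1},\dots,D_{-n}$ such that $g(D_k)\subset D_{k+1}$ and
\[
D_k\subset N\quad(0\le k\le n),\qquad D_k\subset N_+\cup N_-\quad(-n\le k<0).
\]
Choose $X_n\in g^n(D_{-n})$. By Lemma~\ref{manifolds}(ii), a path in $W^u(P)$ crosses $\cB(g^{-n}(X_n),2)$. By Lemma~\ref{cross}(ii), its $n$-th image crosses $\cB(X_n,2(4/5)^n)$. So any accumulation point of $(X_n)$ belongs to the invariant set $\overline{W^u(P)}$. Since $g^k(X_n)\in N$ for $0\le k\le n$, the forward orbit of such a point stays in $N$. By $(W3)$, $Q\in\overline{W^u(P)}$.

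\smallskip
$(W5)$ Put $V=\inte(N)\cap g^{-1}(N)$, and let $\gamma$ be a path in $W^u(P)\cap N$ from $V$ to $\partial N$. Since $W^u(P)\subset g(B)$, we have $|v|\le\delta$ along $\gamma$, so $|u|=1$ at its endpoint. The path $g\gamma$ lies in $B$. It starts in $N$, where $r<2$, and ends at a point with $r\ge50-\delta$. As $P\in K$, Lemma~\ref{cross}(i) shows that $g^2\gamma$ crosses $\cB(P,2)$. By Lemma~\ref{manifolds}(i), $g^2\gamma$ meets $W^s(P)$, and therefore so does $\gamma$.
\end{proof}

\end{document}
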